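\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\VVl}{\VV_{\lambda}}
\newcommand{\WW}{\mathbb W}
\newcommand{\UU}{\mathbb U}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\eEis}{e_{{\rm Eis},1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rank One Eisenstein Cohomology]{Rank One Eisenstein Cohomology\\
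by Reduction to the Modular Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce van der Geer's formula for the rank one Eisenstein cohomology of
local systems on $\cA_g$ from the monodromy at the cusp of the modular curve
and the expansion of a determinant along one row. The same argument gives the
Hodge and the \'etale version.
\end{abstract}

\maketitle

\section{Introduction}

For $g\geq 1$ let $\pi:\cX_g\to\cA_g$ be the universal family over the stack of
principally polarized abelian varieties of dimension $g$, and put
$\VV=R^1\pi_*\QQ$. We work either over $\CC$ with mixed Hodge structures, or
over any field of characteristic $\neq\ell$ with $\ell$-adic Galois
representations; in the second case $\QQ$ stands for $\QQ_\ell$. A highest weight
$\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq 0)$ of $\Sp(2g)$ determines a local
system $\VVl\subset\VV^{\otimes|\lambda|}$ of weight $|\lambda|=\sum\lambda_i$.
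We write $e_c$ for the compactly supported Euler characteristic in the
Grothendieck ring of Hodge structures or Galois representations, and $\LL$ for
the class of $\QQ(-1)$.

Let $j:\cA_g\to\cA_g'$ be Mumford's partial compactification by degenerations of
torus rank $\leq 1$. It is open in every toroidal compactification, and its
boundary $D=\cA_g'-\cA_g$ is the inverse image of the stratum $\cA_{g-1}$ of the
Satake compactification. The contribution of $D$ to the difference between
ordinary and compactly supported cohomology of $\VVl$ is the \emph{rank one
Eisenstein cohomology} of \cite{vdG}. As $j_!\VVl$ vanishes on $D$, it is
$$
\eEis(\cA_g,\VVl)=\sum_b(-1)^b\,e_c(D,R^bj_*\VVl).
$$
For $1\leq k\leq g$ we put
$$
l_k=\lambda_k+g+1-k,\qquad
\lambda(k)=(\lambda_1+1,\dots,\lambda_{k-1}+1,\lambda_{k+1},\dots,\lambda_g).
$$
The purpose of this note is to give a short proof of the main theorem of
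\cite{vdG}.

\begin{theorem}[van der Geer]\label{main}
If $|\lambda|$ is even, then in Hodge cohomology as well as in \'etale cohomology
$$
\eEis(\cA_g,\VVl)=\sum_{k=1}^g(-1)^{k+1}\,
e_c(\cA_{g-1},\VV_{\lambda(k)})\,(1-\LL^{l_k}).
$$
If $|\lambda|$ is odd, then $\eEis(\cA_g,\VVl)=0$.
\end{theorem}

\begin{example}\label{small}
For $g=1$ and even $n$ the formula gives $\eEis(\cA_1,\VV_n)=1-\LL^{n+1}$, since
$\cA_0$ is a point. For $g=2$ and even $l+m$ it gives
$$
\eEis(\cA_2,\VV_{l,m})=e_c(\cA_1,\VV_m)(1-\LL^{l+2})
-e_c(\cA_1,\VV_{l+1})(1-\LL^{m+1}).
$$
\end{example}

\begin{remark}
In the arXiv version of \cite{vdG}, Theorem 1.1 is printed with $(-1)^k$. The
case $g=1$ shows that the sign has to be $(-1)^{k+1}$. This is also the sign in
the examples $g=1$ and $g=3$ of that paper and in its Theorem 9.1. The parity
condition appears there in the examples; it is necessary already for $g=1$.
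Finally, \cite{vdG} writes $R^1\pi_*\QQ(1)$ for $\VV$, but its formulas are those
for $\VVl$ of weight $|\lambda|$, as here.
\end{remark}

The idea of the proof is as follows. Up to a double cover, $D$ is $\cX_{g-1}$.
The sheaves $R^bj_*\VVl$ are unipotent along the fibres of
$\cX_{g-1}\to\cA_{g-1}$, so their Euler characteristics depend only on their
restrictions to the zero section. But the zero section is the place where
$\cA_{g-1}\times\cA_1'$ crosses the boundary, and on this product only an
elliptic curve degenerates. So all Hodge and Galois structures can be read off
at the cusp of $\cA_1$. The cohomology of the fibres then supplies the factor
that relates the Weyl denominators of $\Sp(2g)$ and $\Sp(2g-2)$, and the $g$ terms of
the theorem appear as $g$ minors of the Weyl numerator.

The proof in \cite{vdG} restricts Faltings' dual BGG complex to the boundary,
computes the direct images of its $2^g$ terms, and reassembles them using
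Kostant representatives and duality. As is pointed out there, the formula makes
a general theorem of Pink \cite{Pink} explicit. Indeed, one gets a second proof
by combining Pink's theorem, and its Hodge analogue due to Burgos and Wildeshaus
\cite{BW}, with Kostant's theorem \cite{Kostant}. That route, which goes back to
Harder, gives more, namely the individual cohomology sheaves on all strata. The
proof below uses none of these results. It needs no automorphic vector bundles,
no Lie algebra cohomology, and no computation of a limit Hodge structure other
than $H^1$ of a nodal cubic.

Several ingredients are borrowed. Computing first along the toroidal boundary
and then along its fibres is the plan of \cite{Pink,BW,vdG}, and filtering a
unipotent local system by its invariants is a standard device. The product locus
and the split extensions in the boundary are used by Ekedahl and van der Geer
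\cite{EvdG} to study cycle classes, and branching to a product locus is used for
instance by Petersen \cite{Petersen}. Lemma \ref{character} is a classical
consequence of Weyl's formula; it is what Kostant's theorem says about Euler
characteristics in this case. What this note adds is the reduction to $g=1$
through the zero section.

\section{The Characters}

Let $V$ be the standard representation of $\GSp(2g)$ and $\nu$ the multiplier; we
put $\GSp(0)=\GG_m$ with $V=0$ and $\nu={\rm id}$. Let $V_\lambda$ be the
irreducible representation of $\Sp(2g)$ of highest weight $\lambda$, extended to
$\GSp(2g)$ by letting a scalar $y$ act by $y^{|\lambda|}$. The pairing
$\VV\otimes\VV\to\QQ(-1)$ gives an exact tensor functor from representations of
$\GSp(2g)$ to local systems on $\cA_g$. It sends $V$, $\nu$, $V_\lambda$ to
$\VV$, $\QQ(-1)$, $\VVl$.

Let $\chi_\lambda(x_1,\dots,x_g)$ be the trace on $V_\lambda$ of an element of
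$\Sp(2g)$ with eigenvalues $x_i^{\pm1}$. Weyl's character formula
\cite[\S 24.2]{FH} states that
\begin{equation}\label{weyl}
\chi_\lambda\,\Delta_g=\det\big(x_i^{l_k}-x_i^{-l_k}\big)_{1\leq i,k\leq g},
\end{equation}
where
$$
\Delta_g=\prod_i(x_i-x_i^{-1})\prod_{h<i}(x_h+x_h^{-1}-x_i-x_i^{-1}).
$$

The pairs in $\GSp(2g-2)\times\GSp(2)$ with equal multipliers form a subgroup of
$\GSp(2g)$. On this subgroup $V_\lambda$ decomposes as
\begin{equation}\label{branch}
\bigoplus_{(\mu,n,r)\in I}(V_\mu\boxtimes V_n)\otimes\nu^r,
\qquad |\mu|+n+2r=|\lambda|,
\end{equation}
for some finite multiset $I$; the relation comes from the action of the scalars.
We shall not need to know $I$.

\begin{lemma}\label{character}
In the representation ring of $\GSp(2g-2)$ we have
$$
\Big(\sum_{I}V_\mu\,\nu^r(1-\nu^{n+1})\Big)\Big(\sum_a(-1)^a\wedge^aV\Big)
=\sum_{k=1}^g(-1)^{k+1}\,V_{\lambda(k)}\,(1-\nu^{l_k}).
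$$
\end{lemma}

\begin{proof}
For $g=1$ both sides are $1-\nu^{\lambda_1+1}$. For $g>1$ we compare traces at a
general element $y\gamma$, where $y$ is a scalar and $\gamma\in\Sp(2g-2)$ has
eigenvalues $x_2^{\pm1},\dots,x_g^{\pm1}$. Write $x=(x_2,\dots,x_g)$. Since
$\nu=y^2$ and $y^{n+1}-y^{-n-1}=(y-y^{-1})\chi_n(y)$, the first factor has trace
$$
\sum_I y^{|\lambda|-n}(1-y^{2n+2})\chi_\mu(x)
=-y^{|\lambda|+1}(y-y^{-1})\,\chi_\lambda(y,x).
$$
The second factor has trace
$$
\prod_{i=2}^g(1-yx_i)(1-yx_i^{-1})=y^{g-1}\prod_{i=2}^g(y+y^{-1}-x_i-x_i^{-1}).
$$
Their product is
$-y^{|\lambda|+g}\chi_\lambda(y,x)\Delta_g(y,x)/\Delta_{g-1}(x)$. Now expand the
determinant \eqref{weyl} along the row of $x_1=y$. The $k$-th minor involves the
exponents $l_i$ with $i\neq k$. These are the entries of
$\lambda(k)+(g-1,\dots,1)$, so the minor is
$\chi_{\lambda(k)}(x)\Delta_{g-1}(x)$. Hence the product equals
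$$
\sum_{k=1}^g(-1)^{k+1}\,y^{|\lambda|+g-l_k}\,\chi_{\lambda(k)}(x)\,(1-y^{2l_k}).
$$
As $|\lambda|+g-l_k=|\lambda(k)|$, this is the trace of the right hand side.
\end{proof}

\section{The Boundary}\label{boundary}

This section fixes conventions and lists the standard facts that we use.

In the Hodge case the base is $\CC$, and a local system is an admissible
variation of mixed Hodge structure. Direct and inverse images are those of
Saito's theory \cite{Saito} (for stacks see \cite{Tubach}), indexed as for
ordinary sheaves. We use its formal properties only: the functors lift the usual
ones, an object on a smooth stack with locally constant underlying sheaf is an
admissible variation, and a morphism is injective or bijective if it is so on
the underlying sheaves. In the \'etale case the base is $\ZZ[1/\ell]$, a local
system is a lisse $\QQ_\ell$-sheaf, and we pass to a field only in Section
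\ref{end}.

Facts (A)--(C) describe the partial compactification; see \cite[\S1]{Mumford}
over $\CC$ and \cite[Ch.~IV, especially Thm.~5.7]{FC} over $\ZZ$.

\smallskip
(A) The stack $\cA_g'$ and the divisor $D$ are smooth over $\ZZ$, and $\cX_g$
extends to a semi-abelian scheme over $\cA_g'$. The divisor $D$ classifies
extensions of a principally polarized abelian variety $X$ of dimension $g-1$ by a
torus of rank $1$. Since ${\rm Ext}(X,\GG_m)=X^\vee\cong X$, the choice of an
isomorphism of the torus with $\GG_m$ defines an \'etale double cover
$u:\cX_{g-1}\to D$. The zero section $s:\cA_{g-1}\to\cX_{g-1}$ corresponds to the
split extensions $X\times\GG_m$.

\smallskip
(B) Taking products of semi-abelian varieties defines a morphism
$p:\cA_{g-1}\times\cA_1'\to\cA_g'$. If $\infty$ is the point of $\cA_1'$ given by
$\GG_m$, then $p(X,\infty)=X\times\GG_m$, that is, $p(-,\infty)=u\circ s$.

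\smallskip
(C) Write the points of the Siegel space $\cH_g$ as
$\left(\begin{smallmatrix}\tau&z\\ z^{\top}&w\end{smallmatrix}\right)$ with
$\tau\in\cH_{g-1}$ and $z\in\CC^{g-1}$, and put $t=e^{2\pi iw}$. Then $(\tau,z,t)$
are \'etale coordinates on $\cA_g'(\CC)$ along $D=\{t=0\}$, and $(\tau,z,0)$ is the
image under $u$ of the point $z$ of $\CC^{g-1}/(\tau\ZZ^{g-1}+\ZZ^{g-1})$. The
transformations
\begin{equation}\label{heis}
(\tau,z,w)\mapsto(\tau,\ z+\tau\alpha+\beta,\
w+2\alpha^{\top}z+\alpha^{\top}\tau\alpha+c)
\end{equation}
with $\alpha,\beta\in\ZZ^{g-1}$ and $c\in\ZZ$ form the Heisenberg group
$N\subset\Sp(2g,\ZZ)$. This is the group of integral points of the unipotent
radical of the stabilizer of a line. Its central element $T:w\mapsto w+1$ is the
monodromy around $D$.

\smallskip
The last fact is the cohomology of a punctured disc, with parameters.

\smallskip
(D) Let $j:Y-Z\to Y$ be the complement of a divisor, with $Y$ and $Z$ smooth over
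the base, and let $\WW$ be a local system on $Y-Z$. Then the sheaves
$R^bj_*\WW|_Z$ are local systems and vanish for $b>1$. For $b=0$ and $b=1$ their
stalks are, as vector spaces, the invariants and the coinvariants of the local
monodromy. Their formation commutes with passage to a field. It also commutes
with pullback along a map $Y'\to Y$ of smooth stacks that is \emph{transversal} to
$Z$, in the sense that $Z\times_YY'$ is a divisor smooth over the base; for such a
map identifies the local (tame) fundamental groups. In the \'etale case $\WW$ is
tame because the generic points of $Z$ have characteristic $0$, and these
statements are the usual consequences of Abhyankar's lemma and relative purity;
see \cite[XIII, \S5]{SGA1} and \cite[Th.\ finitude, Appendice]{SGA4h}.

\section{The Case $g=1$}

Here $\VV_n={\rm Sym}^n\VV$. The following classical computation is the only one
in which we look at the Hodge or Galois structure of a degeneration.

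\begin{lemma}\label{cusp}
For all $n\geq0$ we have $(j_*\VV_n)_\infty=\QQ$ and
$(R^1j_*\VV_n)_\infty=\QQ(-n-1)$.
\end{lemma}

\begin{proof}
At $\infty$ the universal elliptic curve degenerates to the nodal cubic $C$
obtained from $\PP^1$ by identifying two rational points. By the
Picard--Lefschetz formula the local monodromy acts on $\VV$ by a non-trivial
transvection, and specialization identifies the invariant line $(j_*\VV)_\infty$
with $H^1(C)=\QQ$. On $\VV_n$ the monodromy has a single Jordan block. Its
invariants are therefore the $n$-th power of this line, which proves the first
claim. The perfect pairing $\VV_n\otimes\VV_n\to\QQ(-n)$ puts invariants and
coinvariants in duality. So the cup product
$$
(j_*\VV_n)_\infty\otimes(R^1j_*\VV_n)_\infty\longrightarrow
(R^1j_*\QQ(-n))_\infty=\QQ(-n-1)
$$
is an isomorphism, which proves the second.
\end{proof}

\section{Reduction to the Zero Section}

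For $b=0,1$ consider the local systems
$$
\BB^b=u^*(R^bj_*\VVl|_D)
$$
on $\cX_{g-1}$. From now on $\pi$ is the map $\cX_{g-1}\to\cA_{g-1}$, and brackets
denote classes in the Grothendieck ring of local systems on $\cA_{g-1}$. We call a
local system on $\cX_{g-1}$ \emph{fibrewise unipotent} if its monodromy on every
complex fibre of $\pi$ is unipotent.

\begin{lemma}\label{section}
If $\WW$ is fibrewise unipotent, then
$$
\sum_a(-1)^a[R^a\pi_*\WW]=[s^*\WW]\cdot\sum_a(-1)^a[\wedge^a\VV].
$$
\end{lemma}

\begin{proof}
As $\pi$ is smooth and proper, the $R^a\pi_*\WW$ are local systems whose stalks
are the cohomology groups of the fibres. On each fibre the adjunction map
$\pi^*\pi_*\WW\to\WW$ is the inclusion of the monodromy invariants. So it is
injective, and by unipotence it is non-zero if $\WW\neq0$. Its cokernel is again
fibrewise unipotent. Both sides of the formula are additive in short exact
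sequences, so by induction on the rank we may assume that $\WW=\pi^*\UU$. Then
$s^*\WW=\UU$ and $R^a\pi_*\WW=\UU\otimes R^a\pi_*\QQ=\UU\otimes\wedge^a\VV$.
\end{proof}

\begin{lemma}\label{restrict}
The local systems $\BB^0$ and $\BB^1$ are fibrewise unipotent, and
$$
s^*\BB^0=\bigoplus_I\VV_\mu(-r),\qquad s^*\BB^1=\bigoplus_I\VV_\mu(-r-n-1).
$$
\end{lemma}

\begin{proof}
The first claim is topological; in the \'etale case this follows from (D) and the
comparison theorem. By (C) and (D), the pullbacks of $\BB^0$ and $\BB^1$ to the
universal cover $\CC^{g-1}$ of a fibre are constant, with values the kernel and the
cokernel of $T-1$ on $V_\lambda$. By \eqref{heis} the fundamental group of the
fibre is $N/\langle T\rangle$, and it acts on these spaces through the action of $N$
on $V_\lambda$. This action is unipotent because $N$ lies in a unipotent algebraic
subgroup of $\Sp(2g)$.

Next, $p$ is transversal to $D$. Indeed, $p^*D$ is supported on the boundary of
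$\cA_{g-1}\times\cA_1'$, which is an irreducible divisor, smooth over the base. So
its multiplicity may be computed over $\CC$. There $p$ is the inclusion of
$\{z=0\}$ and $t$ is an equation for both boundaries, so the multiplicity is $1$.

By (B) and (D) it follows that $s^*\BB^b$ is the restriction to
$\cA_{g-1}\times\{\infty\}$ of $R^b({\rm id}\times j)_*\,p^*\VVl$. On
$\cA_{g-1}\times\cA_1$ the local system $p^*\VV$ is the orthogonal sum of the
standard local systems of the two factors. Hence \eqref{branch} gives
$p^*\VVl=\bigoplus_I\VV_\mu(-r)\boxtimes\VV_n$. By the projection formula and smooth
base change we obtain
$$
s^*\BB^b=\bigoplus_I\VV_\mu(-r)\otimes(R^bj_*\VV_n)_\infty ,
$$
and Lemma \ref{cusp} finishes the proof.
\end{proof}

\begin{proposition}\label{local}
For every $\lambda$ we have
$$
\sum_{a,b}(-1)^{a+b}[R^a\pi_*\BB^b]
=\sum_{k=1}^g(-1)^{k+1}\,[\VV_{\lambda(k)}]\,(1-\LL^{l_k}).
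$$
\end{proposition}

\begin{proof}
By Lemmas \ref{section} and \ref{restrict} the left hand side is
$$
\Big(\sum_I[\VV_\mu]\,\LL^r(1-\LL^{n+1})\Big)\Big(\sum_a(-1)^a[\wedge^a\VV]\Big).
$$
Now apply Lemma \ref{character}.
\end{proof}

\section{The Action of $-1$}\label{end}

It remains to descend from $\cX_{g-1}$ to $D$.

\begin{proof}[Proof of Theorem \ref{main}]
In the \'etale case we now pass to the given field. Proposition \ref{local} remains
valid, by (D) and proper base change.

Write $u_*\QQ=\QQ\oplus\varepsilon$ with $\varepsilon$ of rank $1$, so that
$$
H^*_c(\cX_{g-1},\BB^b)=H^*_c(D,R^bj_*\VVl)\oplus
H^*_c(D,R^bj_*\VVl\otimes\varepsilon).
$$
Every point of $\cA_g'$ has the automorphism $-1$. It acts on $\VVl$, and hence on
$R^bj_*\VVl$, by $(-1)^{|\lambda|}$. It interchanges the two isomorphisms of a torus
of rank $1$ with $\GG_m$, so it acts on $\varepsilon$ by $-1$. A local system on $D$
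on which this automorphism acts by $-1$ has zero direct image on the coarse moduli
space, and so has no cohomology.

If $|\lambda|$ is odd, the first summand therefore vanishes and
$\eEis(\cA_g,\VVl)=0$. If $|\lambda|$ is even, the second summand vanishes, and the
Leray spectral sequence of the proper map $\pi$ gives
$$
\eEis(\cA_g,\VVl)=\sum_b(-1)^be_c(\cX_{g-1},\BB^b)
=\sum_{a,b}(-1)^{a+b}e_c(\cA_{g-1},R^a\pi_*\BB^b).
$$
Since $e_c(\cA_{g-1},-)$ is additive and commutes with Tate twists, the theorem
follows from Proposition \ref{local}.
\end{proof}

\section{An Example: $g=2$}

We run through the argument for two weights, omitting brackets. The fibres of
$\cX_1\to\cA_1$ contribute the factor $1-\VV_1+\LL$.

For $\lambda=(0,0)$ we have $\BB^0=\QQ$ and $\BB^1=\QQ(-1)$, and
$$
(1-\LL)(1-\VV_1+\LL)=(1-\LL^2)-\VV_1(1-\LL).
$$
As $e_c(\cA_1,\QQ)=\LL$ and $e_c(\cA_1,\VV_1)=0$, we find
$\eEis(\cA_2,\QQ)=\LL-\LL^3$. This is $(1-\LL)\,e_c(\cX_1,\QQ)$, as it should be,
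and it confirms the sign in Theorem \ref{main}.

For $\lambda=(1,1)$ the decomposition \eqref{branch} is
$(V_1\boxtimes V_1)\oplus\nu$. Using $\VV_1^2=\VV_2+\LL$ we get
$$
\big(\VV_1(1-\LL^2)+\LL(1-\LL)\big)(1-\VV_1+\LL)=\VV_1(1-\LL^3)-\VV_2(1-\LL^2),
$$
in accordance with Example \ref{small}. As $e_c(\cA_1,\VV_2)=-1$, this gives
$\eEis(\cA_2,\VV_{1,1})=1-\LL^2$.

\end{document}
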